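\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ma}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\Tc}{T_{\mathrm{cut}}}

\begin{document}

\title{Model completeness and growth in o-minimal fields with convex valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ealy and Ma\v{r}\'ikov\'a proved that an o-minimal field with a convex subring is model complete, and later that it eliminates quantifiers, if the residue field is o-minimal and an elementary substructure is named by constants. We determine exactly when these conclusions hold. For any o-minimal structure, any cut and any set of constants, model completeness is equivalent to quantifier elimination, and both are equivalent to a uniform bound on the definable functions preserving the cut. We deduce that no constants are needed when the residue field is o-minimal and satisfies a growth condition implied by exponential boundedness. We also find all admissible sets of constants when the residue field is o-minimal, and give a convex subring for which no set of constants suffices.
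\end{abstract}

\section{Introduction}

Let $R$ be a model of a complete o-minimal theory $T$. When $R$ expands a field, $V$ denotes a proper convex subring, $\ma$ its maximal ideal, and $\pi\colon V\to\bk$ its residue map. We write $\bk_R$ for the ordered field $\bk$ equipped with the sets $\pi X:=\pi(X\cap V^n)$, for $X\subseteq R^n$ definable in $R$ with parameters. We work relative to quantifier elimination in $T$; the language is specified at the end of this section.

Quantifier elimination for $(R,V)$ goes back to Cherlin and Dickmann \cite{chd} for pure real closed fields. Van den Dries and Lewenberg \cite{tconv} proved it when $V$ is \emph{$T$-convex}, that is, closed under all continuous $\emptyset$-definable functions $R\to R$. In that case $\bk_R$ is o-minimal \cite{tconv,tconv2}. Ma\v{r}\'ikov\'a showed that this weaker property is first-order.

\begin{theorem}[{\cite[Theorem 1.2]{ax}}]\label{sigma}
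$\bk_R$ is o-minimal if and only if for each definable $f\colon[0,1]\to[0,1]$ there is $\epsilon_0\in\ma^{\geq0}$ such that $\pi f$ is constant on $\ma^{\geq\epsilon_0}$.
\end{theorem}

Our starting point is the main theorem of Ealy and Ma\v{r}\'ikov\'a \cite{mc}. (A gap in its proof is repaired in \cite{qe}.)

\begin{theorem}[\cite{mc,qe}]\label{em}
If $\bk_R$ is o-minimal and $(R_0,V_0)\preceq(R,V)$, then $(R,V)$ is model complete after the elements of $R_0$ are named.
\end{theorem}

The strongest extension known to us is in \cite{qe}. There $R$ expands a group and $V$ is replaced by a valuational cut. A property $\ast$, expressing symmetry of forking in Morley sequences of the cut, is shown to imply quantifier elimination after a small set of constants is added. Conversely, $\ast$ follows from quantifier elimination \emph{together with} universal axiomatizability. In another direction, Tressl \cite{tressl} proves model completeness for many cuts after adding predicates for their invariance groups and rings, among others.

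These results do not say exactly which cuts give a model complete theory, or whether the constants are needed. Our first theorem answers both questions by a single criterion, and assumes no algebraic structure on $R$.

A \emph{cut} of $R$ is a nonempty, proper, downward closed set $C$ with no supremum in $R$. Let $\Tc$ be $T$ together with the axiom that $C$ is a cut. A \emph{monotone map} is a weakly increasing definable function $f\colon R\to R\cup\{\pm\infty\}$. It \emph{preserves} $C$ if $f(C)\subseteq C\cup\{-\infty\}$. A definable condition holds \emph{at $C$} if it holds on an interval $(u,v)$ with $u\in C$ and $v\notin C$.

\begin{definition}
A theory $T^*\supseteq\Tc$ is \emph{uniformly bounded} if for every $\emptyset$-definable family $(f_r)_{r\in R^n}$ of monotone maps there is a $\emptyset$-definable monotone map $g$ such that, in every model $(R,C)$ of $T^*$, the map $g$ preserves $C$, and $f_r\leq g$ at $C$ whenever $f_r$ preserves $C$.
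\end{definition}

\begin{theorem}\label{criterion}
For any theory $T^*\supseteq\Tc$ in the language of $\Tc$, the following are equivalent:
\begin{enumerate}
\item $T^*$ is model complete;
\item $T^*$ eliminates quantifiers;
\item $T^*$ is uniformly bounded.
\end{enumerate}
\end{theorem}

Since $T$ is arbitrary, this also applies after any set $A$ of parameters is named; the bound $g$ is then required to be $A$-definable.

We use the criterion to remove the constants from Theorem \ref{em}. For an o-minimal field $K$, let $\mathcal G(K)$ be the group, under composition, of germs at $+\infty$ of definable functions tending to $+\infty$. For $\varphi\in\mathcal G(K)$ put
\[
\Delta\varphi=\varphi\circ(\varphi^{-1}+1),\qquad\text{so that}\qquad(\Delta\varphi)(\varphi(x))=\varphi(x+1).
\]
Thus $\Delta$ undoes iteration: for example, $\Delta(2^x)=2x$.

\begin{definition}
$K$ has \emph{finite depth} if for each $\varphi\in\mathcal G(K)$ there is $n$ such that $\Delta^n\varphi\leq x^2$ eventually.
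\end{definition}

Power bounded and exponentially bounded fields have finite depth (Lemma \ref{depth}). To our knowledge, no other o-minimal field has been constructed; see \cite{fu} for recent work on this problem. Here is our main result on convex subrings.

\begin{theorem}\label{main}
Suppose that $\bk_R$ is o-minimal and has finite depth.
\begin{enumerate}
\item $\Th(R,V)$ eliminates quantifiers, with no added constants.
\item If $(R',V')$ satisfies the same hypotheses and $R'\models T$, then $(R,V)\equiv(R',V')$ if and only if $V$ and $V'$ contain the same $\emptyset$-definable elements. Every embedding of $(R,V)$ into $(R',V')$ is elementary.
\item If $M\preceq R$ and $M\not\subseteq V$, then $(M,V\cap M)\preceq(R,V)$.
\end{enumerate}
\end{theorem}

We have not removed the growth hypothesis. Proposition \ref{fast} shows what this would entail: one recursive function would eventually bound every function definable in any o-minimal expansion of the real field. Also, o-minimality of $\bk_R$ cannot be replaced here by $\ast$ (Example \ref{starexample}).

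The arguments in \cite{mc,qe} rest on Morley sequences and on the separation technique of Baisalov and Poizat \cite{bp}. We use instead the fact that an existential formula depends on the cut only through one element on each side of it.

In Section \ref{bounded} we prove Theorem \ref{criterion} and exhibit a convex subring that is not model complete over any set of constants. In Section \ref{growth} we show that if a function fails to preserve an extension of $V$ with o-minimal residue field, then so does its image under $\Delta$. In Section \ref{constants} we prove a converse to Theorem \ref{em}, with no growth hypothesis, which identifies all sets of constants that work. Theorem \ref{main} is proved in Section \ref{result}.

\bigskip\noindent
{\bf Notation and conventions.}
The order on $R$ is dense and without endpoints. As in \cite{qe}, the language $\mathcal L_0$ of $T$ is one in which $T$ eliminates quantifiers, and it has a symbol for every $\emptyset$-definable function, constants included. If $T$ already eliminates quantifiers, adding these symbols does not change the embeddings between models, so it has no effect on model completeness. We put $\mathcal L=\mathcal L_0\cup\{C\}$ and count ``true'' as a quantifier-free sentence. Unless we say otherwise, ``definable'' and $\dcl$ refer to $\mathcal L_0$, and parameters are allowed. We write $T_A$ and $\Th_A(R,C)$ for the theories with the elements of $A$ named.

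We regard $-\infty$ as belonging to every cut and $+\infty$ as belonging to none, and set $\sup\emptyset=-\infty$. By o-minimality, a definable condition holds at $C$ if and only if it holds for all sufficiently large $x\in C$; otherwise its negation holds at $C$. Every monotone map belongs to a $\emptyset$-definable family of monotone maps. We identify $V$ with the cut $V\cup R^{<0}$, as each is quantifier-free definable from the other.

\section{Uniform boundedness}\label{bounded}

In this section $T$ is any complete o-minimal theory.

\begin{lemma}\label{sup}
Let $(R,C)\models\Tc$ and let $X\subseteq R$ be definable. Then $X\subseteq C$ if and only if $\sup X\in C$.
\end{lemma}

\begin{proof}
Suppose $X\subseteq C$ and $s=\sup X\notin C$. Then $C=\{x\in R:x<s\}$, which is not a cut. The converse is clear.
\end{proof}

\begin{lemma}\label{normal}
For every existential $\mathcal L$-formula $\phi(x)$ there is an $\mathcal L_0$-formula $\theta(x,u,v)$, with $u$ and $v$ single variables, such that in all models of $\Tc$:
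\begin{enumerate}
\item[(a)] if $\theta(x,u,v)$, $u\leq u'$ and $v'\leq v$, then $\theta(x,u',v')$;
\item[(b)] $\phi(x)$ holds if and only if $\theta(x,u,v)$ holds for some $u\in C$ and $v\notin C$;
\item[(c)] $f_x(u):=\sup\{v:\theta(x,u,v)\}$ is a monotone map, and $\phi(x)$ holds if and only if $f_x$ does not preserve $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi$ as $\exists y\,\psi(x,y)$, where $\psi$ is built by $\wedge$ and $\vee$ from $\mathcal L_0$-formulas and from literals $C(s)$ and $\neg C(t)$, with $s,t$ terms. Obtain $\theta$ from $\phi$ by replacing each literal $C(s)$ by $s\leq u$ and each literal $\neg C(t)$ by $v\leq t$. Then (a) is clear.

If $u\in C$ and $v\notin C$, each new literal implies the one it replaced, so $\theta$ implies $\phi$. Conversely, suppose $\psi(x,y)$ holds. The terms in $\psi$ take finitely many values at $(x,y)$. Choose $u\in C$ above those in $C$, and $v\notin C$ below the others. Then $\theta(x,u,v)$ holds. This proves (b), and (c) follows from (a), (b) and Lemma \ref{sup}.
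\end{proof}

The next statement is essentially a description of the heirs of a cut. Heirs are also the basic tool of Tressl \cite{tressl}, and we claim no novelty for it.

\begin{corollary}\label{ec}
Let $(R,C)\subseteq(R',C')$ be models of $\Tc$. Then $(R,C)$ is existentially closed in $(R',C')$ if and only if every $R$-definable monotone map that preserves $C$ also preserves $C'$.
\end{corollary}

\begin{proof}
We have $R\preceq R'$. Failure to preserve the cut is an existential condition, and by Lemma \ref{normal}(c) every existential condition has this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (2) implies (1).

Assume (1), and let $(f_r)$ be a $\emptyset$-definable family of monotone maps. The formula ``$f_r$ preserves $C$'' is equivalent modulo $T^*$ to an existential formula. Let $\theta(r,u,v)$ be given by Lemma \ref{normal} for that formula, and put
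\[
g(u)=\sup\{v:\ \exists r\,(\theta(r,u,v)\wedge v\leq f_r(u))\}.
\]
This is a $\emptyset$-definable monotone map. Let $(R,C)\models T^*$.

To see that $g$ preserves $C$, fix $u\in C$ and suppose that some $v\notin C$ lies in the displayed set, with witness $r$. By Lemma \ref{normal}(b), $f_r$ preserves $C$. Then $v\leq f_r(u)\in C$, a contradiction. So the displayed set is contained in $C$, and $g(u)\in C$ by Lemma \ref{sup}.

Now suppose $f_r$ preserves $C$. Choose $u_0\in C$ and $v_0\notin C$ with $\theta(r,u_0,v_0)$. If $u\in C$, $u\geq u_0$ and $f_r(u)\neq-\infty$, then $f_r(u)<v_0$. Hence $\theta(r,u,f_r(u))$ holds by Lemma \ref{normal}(a), and $f_r(u)\leq g(u)$. This proves (3).

Finally, assume (3). By Lemma \ref{normal}(c), to prove (2) it suffices to express ``$f_x$ preserves $C$'' without quantifiers, for any $\emptyset$-definable family $(f_x)$ of monotone maps. Let $g$ be a bound for the family as in (3). Since $f_x$ is monotone and $g$ preserves $C$, the map $f_x$ preserves $C$ if and only if $f_x\leq g$ at $C$.

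By uniform finiteness, the number of maximal open intervals contained in $\{u:f_x(u)\leq g(u)\}$ is bounded independently of $x$. List them in increasing order as $(a_i(x),b_i(x))$. Then $f_x\leq g$ at $C$ if and only if $a_i(x)\in C$ and $b_i(x)\notin C$ for some $i$. The existence of the $i$-th interval and the finiteness of its endpoints are $\mathcal L_0$-conditions on $x$, and the finite endpoints are given by terms. So this condition is quantifier-free.
\end{proof}

\begin{example}
Suppose $R$ expands a group and $C$ is non-valuational: for each $\epsilon>0$ there is $x\in C$ with $x+\epsilon\notin C$. If $f(x)>x$ at $C$, then $f(x)\geq x+\epsilon$ at $C$ for some $\epsilon>0$, so $f$ does not preserve $C$. Hence $g(x)=x$ bounds every family, and we recover the known quantifier elimination for these cuts (compare \cite{mms,tressl}). They never have property $\ast$ \cite[Section 2]{qe}. So $\ast$ is not necessary for quantifier elimination.
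\end{example}

The next example shows that some hypothesis on $V$ is needed in Theorem \ref{em}. The cut $C$ in it is of the kind used in \cite{qe} to refute $\ast$, and the obstruction is its invariance group in the sense of \cite{tressl}.

\begin{example}\label{never}
\emph{There are $R\equiv\mathbb R_{\exp}$ and a convex subring $V$ such that $\Th_A(R,V)$ is not model complete for any $A\subseteq R$.}

Take a countable $R_0\preceq\mathbb R_{\exp}$ and a positive real $\alpha\notin R_0$. Let $R$ be generated over $R_0$ by an element $\lambda>R_0$. The convex hull $O$ of $\mathbb Q$ in $R$ is $T$-convex. Its residue field is $R_0$, and the induced structure on it is o-minimal. Let $\mu$ be the maximal ideal of $O$ and $\operatorname{st}$ its residue map. Put
\begin{align*}
C&=\{x: x<q\text{ for some rational }q<\alpha\},\\
V&=\{y:|y|<\exp\exp(\lambda x)\text{ for some }x\in C\}.
\end{align*}
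Then $C$ is a cut. The set $V$ is a ring, because $2\in V$ and $\exp(\lambda q')>2\exp(\lambda q)$ for rationals $q<q'$. Over $\lambda$, each of $C$ and $V$ is quantifier-free definable from the other. So it suffices to show that $\Th_R(R,C)$ is not uniformly bounded.

The maps $x+r$ with $r\in\mu$ preserve $C$. Suppose they are all bounded at $C$ by a monotone map $g$ preserving $C$, and put $h(x)=g(x)-x$. For every rational $q>0$ we have $h<q$ at $C$, since $g$ preserves $C$. So if $t$ realizes $C$ in an elementary extension of $R$, then $\mu<h(t)<\mathbb Q^{>0}$. In particular $h(t)\notin R$. Hence $h$ is continuous and strictly monotone, with values in $(0,1)$, on an interval $J\subseteq O$ around $C$.

It follows that $\{x\in J:h(x)\notin\mu\}$ is $J\cap C$ or $J\setminus C$. Its image under $\operatorname{st}$ is thus a convex subset of $R_0$ with endpoint $\alpha$. But this image is the projection of $\operatorname{st}(\gr h|_J)\setminus(R_0\times\{0\})$, so it is definable in the residue field. This contradicts o-minimality.
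\end{example}

\section{Growth}\label{growth}

From now on $R$ expands a field. We call an o-minimal field \emph{exponentially bounded} if it is power bounded, or if it defines an exponential function and every definable function is eventually bounded by an iterate $\exp_n$ of it.

\begin{lemma}\label{depth}
If $K$ is exponentially bounded, then $\Delta^3\varphi\leq x^2$ for all $\varphi\in\mathcal G(K)$.
\end{lemma}

\begin{proof}
All inequalities are between germs at $+\infty$. We first note that
\begin{equation}\label{compare}
\text{if }\varphi^{-1}-\psi^{-1}\to+\infty,\text{ then }\Delta\varphi\leq\Delta\psi.
\end{equation}
Indeed, $\varphi^{-1}-\psi^{-1}$ is eventually increasing. For large $y$ and $y'=\Delta\psi(y)>y$, this gives $\varphi^{-1}(y')-\varphi^{-1}(y)\geq\psi^{-1}(y')-\psi^{-1}(y)=1$.

If $\varphi\leq x^\lambda$ with $\lambda\geq1$, then (\ref{compare}) with $\psi=x^{2\lambda}$ gives
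\[
\Delta\varphi\leq(x^{1/(2\lambda)}+1)^{2\lambda}\leq2^{2\lambda}x\leq x^2.
\]
This settles the power bounded case. If $\varphi\leq\exp_{n-1}$ with $n\geq1$, then (\ref{compare}) with $\psi=\exp_n$ gives
\[
\Delta\varphi\leq\exp_n(\log_nx+1)\leq\exp_n(\log_{n-1}x)=\exp x.
\]
Applying the first of these inequalities to $\Delta\varphi$, with $n=2$, gives $\Delta^2\varphi\leq x^e$. The power case now gives $\Delta^3\varphi\leq x^2$.
\end{proof}

Let $\Gamma(V)$ be the set of germs at $V$ of definable functions $f$ such that, on some interval around the cut, $f$ is continuous and strictly increasing, and $f(x)\in V\Leftrightarrow x\in V$. This is a group under composition and contains $x+1$. So $\Delta f=f\circ(f^{-1}+1)$ defines a map $\Gamma(V)\to\Gamma(V)$. In any elementary extension of $R$, the group $\Gamma(V)$ acts by increasing bijections on the realizations of the cut.

Call $g\in\Gamma(V)$ \emph{shallow} if $\Delta^ng\leq x^2+1$ at $V$ for some $n$. We consider the following condition on $(R,V)$.
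\begin{enumerate}
\item[(D)] Every monotone map preserving $V$ is bounded at $V$ by a shallow element of $\Gamma(V)$.
\end{enumerate}

\begin{lemma}\label{germs}
\begin{enumerate}
\item[(a)] A monotone map preserving $V$ either is bounded at $V$ by an element of $V$, or has its germ in $\Gamma(V)$.
\item[(b)] If $\bk_R$ is o-minimal, there is a group homomorphism $f\mapsto\bar f$ from $\Gamma(V)$ to $\mathcal G(\bk_R)$ such that $\pi f(x)=\bar f(\pi x)$ for all sufficiently large $x\in V$.
\item[(c)] If $\bk_R$ is o-minimal of finite depth, then every $f\in\Gamma(V)$ is shallow, and {\rm(D)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the first alternative fails, then $f$ is finite and nonconstant at $V$, hence continuous and strictly increasing there. It maps a final segment of $V$ cofinally into $V$. By monotonicity, it maps elements above $V$ to elements above $V$.

(b) Restrict $f$ to a suitable interval around the cut and let $Y=\pi(\gr f)$. For large $a\in\bk$, the fiber $Y_a=\pi f(\pi^{-1}(a))$ is nonempty, and it is convex by the intermediate value property. Moreover $Y_a\leq Y_{a'}$ for $a<a'$, so $Y$ contains no open box. By o-minimality, only finitely many fibers are infinite. Thus $Y$ is eventually the graph of a function $\bar f$, which tends to $+\infty$. The defining identity shows that $f\mapsto\bar f$ respects composition.

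(c) The homomorphism in (b) sends $x+1$ to $x+1$, so it commutes with $\Delta$. If $\Delta^n\bar f\leq x^2$, then $\Delta^nf\leq x^2+1$ at $V$. Condition (D) follows from (a), since elements of $V$ are bounded at $V$ by the identity.
\end{proof}

\begin{proposition}\label{closed}
Let $(R,V)\subseteq(R',V')$, where $R'\models T$ and $V'$ is a convex subring with o-minimal residue field. If $(R,V)$ satisfies {\rm(D)}, then it is existentially closed in $(R',V')$.
\end{proposition}

\begin{proof}
Let $\pi'$ be the residue map of $V'$, and let $P$ be the set of realizations in $R'$ of the cut of $V$. Say that $f\in\Gamma(V)$ \emph{escapes} if $f(a)\notin V'$ for some $a\in P\cap V'$.

\medskip\noindent
\textsc{Claim.} If $f$ escapes, then so does $\Delta f$.

\medskip\noindent
Represent $f$ on an interval $[u,v]$ as in the definition of $\Gamma(V)$, with $u\in V$ and $v\in R^{>V}$, and put
\[
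S=\{x\in V':x\geq u\text{ and }f(x)\in V'\}.
\]
The set $\pi'S$ is the projection of $\pi'(\gr f)$, so it is definable in the residue field of $V'$. It is nonempty and bounded above by $\pi'a$, so it has a supremum $s$. Choose $x\in S$ with $\pi'x>s-1$. Then $x+1\notin S$. Since $S$ contains $V^{\geq u}$, which is closed under adding $1$, we have $x>V$. Hence $x\in P$. Now $y=f(x)$ lies in $P\cap V'$, while $\Delta f(y)=f(x+1)\notin V'$. This proves the claim.

\medskip
A germ bounded by $x^2+1$ does not escape. By the claim, no shallow germ escapes. Let $f$ be an $R$-definable monotone map preserving $V$, and let $g$ be a shallow bound for it. For $a\in P\cap V'$ we have $f(a)\leq g(a)\in V'$. Every other element of $V'$ lies below an element of $V$. Hence $f$ preserves $V'$, and Corollary \ref{ec} applies.
\end{proof}

\section{Constants}\label{constants}

We now determine the sets of constants over which Theorem \ref{em} holds. No growth hypothesis is needed.

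\begin{theorem}\label{which}
Suppose $\bk_R$ is o-minimal. Let $A\subseteq R$ and $M=\dcl(A)$. Then $\Th_A(R,V)$ is model complete if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $(M,V\cap M)\preceq(R,V)$;
\item[(b)] $M\subseteq V$ and $V$ is $T_A$-convex.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{em} in case (a) and \cite{tconv} in case (b). Conversely, suppose $\Th_A(R,V)$ is model complete. By Theorem \ref{criterion}, it is uniformly bounded and eliminates quantifiers. Put
\[
P=\{x\in R:\ V\cap M<x<M^{>V}\}.
\]
This is the set of realizations in $R$ of a complete type over $M$, which is the type at $+\infty$ if $M\subseteq V$. It is convex and closed under adding $\pm1$.

\medskip\noindent
\textsc{Claim.} Let $f$ be an $M$-definable monotone map that takes no value above $V$ on $V\cap M$. Then $f$ preserves $V$.

\medskip\noindent
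Suppose that $a\in V$ and $f(a)>V$. Then $a\in P$. If $f$ were bounded on $V\cap M$ by an element of $V\cap M$, the same bound would hold on $P$. So it is not. As in Lemma \ref{germs}(a), $f$ is then continuous and strictly increasing on an $M$-definable interval containing $P$, and it maps $P$ onto $P$. Let $f^{-1}$ denote its inverse there.

Choose $u\in V\cap M$ with $f(u)\in V$, and let $S=\{x\in V:x\geq u,\ f(x)\in V\}$. The set $\pi S$ is definable in $\bk_R$, as in Proposition \ref{closed}. Also $f^{-1}(a)\in S\cap P$ and $S<a$. So $\pi S$ has a supremum $\pi c$, and $c\in P\cap V$. Define
\[
F(x)=f(c-1/x)\quad(x\geq1),\qquad F(x)=-\infty\quad(x<1).
\]
For $x\in V^{\geq1}$ we have $\pi(c-1/x)<\pi c$, so $c-1/x$ lies below an element of $S$. Thus $F$ is a monotone map preserving $V$. By uniform boundedness, $F\leq g$ at $V$ for some $M$-definable monotone map $g$ preserving $V$.

Let $x\in V$ be sufficiently large. Then $x\in P$. Since $F(x)\in P$ and $F(x)\leq g(x)\in V$, also $g(x)\in P$. Hence $f^{-1}(g(x))$ belongs to $S$ and is at least $c-1/x$. The $M$-definable function
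\[
\chi(x)=f^{-1}(g(x))+2/x
\]
therefore satisfies $\chi(x)\in P$ and
\[
\pi c+\pi(1/x)\ \leq\ \pi\chi(x)\ \leq\ \pi c+2\pi(1/x).
\]
The same inequalities hold at $3x$, and they give $\chi(3x)<\chi(x)$.

Since $P$ is the set of realizations of a complete type over $M$, it follows that $\chi$ maps $P$ into $P$ and is strictly decreasing there. For the same reason, $\chi(y)-y$ has constant sign on $P$. But $\chi(\chi(y))-\chi(y)$ and $\chi(y)-y$ have opposite signs, as $\chi$ is decreasing. So $\chi$ is the identity on $P$, a contradiction. This proves the claim.

\medskip
If $M\not\subseteq V$, the claim and Corollary \ref{ec} show that $(M,V\cap M)$ is existentially closed in $(R,V)$. Since $\Th_A(R,V)$ eliminates quantifiers, the Tarski--Vaught test gives (a).

If $M\subseteq V$, let $h\colon R\to R$ be continuous and $A$-definable. The claim, applied to $f(x)=\sup\{|h(y)|:|y|\leq x\}$, shows that $h(V)\subseteq V$. This gives (b).
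\end{proof}

Constants can be necessary for a ring with property $\ast$, even over $\mathbb R_{\exp}$.

\begin{example}\label{starexample}
Let $R\succeq\mathbb R_{\exp}$, let $a\in R$ with $a>\mathbb R$, and let $V$ be the convex hull of $\mathbb Z[a]$. This ring has property $\ast$ \cite[Section 2]{qe}. Its cut is the image, under $x\mapsto a^x$, of the cut of a $T$-convex ring, so $\Th_{\{a\}}(R,V)$ eliminates quantifiers.

However, $\Th(R,V)$ is not model complete. The family $x^r$ (for $x\geq1$, $r>0$) contains the maps $x^n$, which preserve $V$. Suppose a $\emptyset$-definable monotone map $g$ preserves $V$ and bounds them all at $V$. Since the cut lies above $\mathbb R$, we get $\log g(x)/\log x\to+\infty$ as $x\to+\infty$. Then $g(a)>a^n$ for all $n$, so $g(a)>V$, a contradiction.
\end{example}

We next show that a sufficiently fast o-minimal function would make constants necessary even when $\bk_R$ is o-minimal. Let $N$ be a model of $\Th(\mathbb N)$. A proper initial segment $I$ closed under successor is \emph{strong} if, for every function $s$ coded in $N$ whose domain contains $I$, there is $w\in N\setminus I$ such that for all $i\in I$, either $s(i)\in I$ or $s(i)>w$.

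\begin{fact}[Kirby and Paris \cite{kp}, Paris \cite{paris}]\label{strong}
Strong initial segments are closed under addition and multiplication. There is a recursive function $\Phi$, with $\Phi(n)\geq n$, such that for every countable $N\models\Th(\mathbb N)$ and every nonstandard $a\in N$, some strong $I$ satisfies $a\in I<\Phi(a)$.
\end{fact}

Here one takes $\Phi(x)$ to be the least $y\geq x$ with $Y(x,y)\geq x$, where $Y$ is a recursive indicator for strong initial segments.

\begin{proposition}\label{fast}
Let $\widetilde{\mathbb R}$ be an o-minimal expansion of the real field in a countable language. Suppose it has a $\emptyset$-definable function $E$ with $E(n)\geq\Phi(n)$ for infinitely many $n$. Then there is $(R,V)$ with $R\equiv\widetilde{\mathbb R}$ such that $\bk_R$ is o-minimal and $\Th(R,V)$ is not model complete.
\end{proposition}

\begin{proof}
After changing $E$ on a half-line $(-\infty,n]$, we may assume that it is continuous. Take a countable $(R,N)\equiv(\widetilde{\mathbb R},\mathbb N)$ with a nonstandard $a\in N$ such that $E(a)\geq\Phi(a)$. Let $I$ be as in Fact \ref{strong}, and let $V$ be the convex hull of $I\cup-I$. Then $V$ is a proper convex subring containing the archimedean field $\dcl(\emptyset)$. It is not $T$-convex, since $E(a)\notin V$. By Theorem \ref{which}, it remains to check the condition in Theorem \ref{sigma}.

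Let $f\colon[0,1]\to[0,1]$ be definable in $R$, and put $h(x)=f(1/x)$. Replacing $f$ by $1-f$ if necessary, we may assume that $h$ is weakly increasing on $[u,v]$, where $1\leq u\in I$ and $v\in N\setminus I$. For pair codes $\langle i,j\rangle\leq v$, let $s(\langle i,j\rangle)$ be the least $x\in N\cap[u,v]$ with $jh(x)\geq i$, or $v+1$ if there is none. This function is definable in $(R,N)$ and has bounded domain, so it is coded in $N$. Choose $w\leq v$ witnessing that $I$ is strong for $s$.

Suppose that $V<x\leq w$ and $h(w)-h(x)\notin\ma$. Passing to its integer part, we may assume $x\in N$. There are $i,j\in I$ with $h(x)<i/j\leq h(w)$. Then $\langle i,j\rangle\in I$ and $x<s(\langle i,j\rangle)\leq w$, contrary to the choice of $w$. Hence $\epsilon_0=1/w$ is as required.
\end{proof}

If $E$ is definable only with parameters, we may name them and pass to a reduct in a countable language. So Theorem \ref{main}(1) without its growth hypothesis would imply that $\Phi$ eventually bounds, on $\mathbb N$, every function definable in an o-minimal expansion of the real field.

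\section{A quantifier elimination result}\label{result}

To apply Robinson's test, we need condition (D) in all models of $\Th(R,V)$.

\begin{lemma}\label{transfer}
If $\bk_R$ is o-minimal of finite depth, then every model of $\Th(R,V)$ has o-minimal residue field and satisfies {\rm(D)}.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{sigma}. For the second, let $(f_r)$ be a $\emptyset$-definable family of monotone maps. By Theorem \ref{em} with $R_0=R$, and by Theorem \ref{criterion}, the members preserving $V$ are bounded at $V$ by one $R$-definable monotone map preserving $V$. By Lemma \ref{germs}(c), they are then bounded at $V$ by some $g\in\Gamma(V)$ with $\Delta^ng\leq x^2+1$ at $V$, for some $n$.

Write $g$ as a member of a $\emptyset$-definable family $(g_s)$. With this $n$ fixed, the following is an $\mathcal L$-sentence true in $(R,V)$:
\begin{quote}
there is $s$ such that $g_s\in\Gamma(V)$, $\Delta^ng_s\leq x^2+1$ at $V$, and $f_r\leq g_s$ at $V$ for all $r$ such that $f_r$ preserves $V$.
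\end{quote}
These sentences, one for each family $(f_r)$, imply (D).
\end{proof}

When $\bk_R$ is exponentially bounded, Theorem \ref{em} is not needed here. Indeed, by Lemmas \ref{depth} and \ref{germs}(b), every $f\in\Gamma(V)$ then satisfies $\Delta^3f\leq x^2+1$ at $V$. This is a first-order scheme, and it implies (D) by Lemma \ref{germs}(a). In that case our proof of Theorem \ref{main} is independent of \cite{mc,qe}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(R',V')$ be as in (2); we allow $(R',V')=(R,V)$. Put
\[
T^*=\Th(R,V)\cap\Th(R',V').
\]
Every model of $T^*$ is a model of one of these two complete theories. By Lemma \ref{transfer} and Proposition \ref{closed}, every model of $T^*$ is existentially closed in every model of $T^*$ extending it. So $T^*$ is model complete by Robinson's test, and it eliminates quantifiers by Theorem \ref{criterion}.

This proves (1) and the assertion about embeddings in (2). It also shows that $(R,V)\equiv(R',V')$ exactly when the two structures satisfy the same quantifier-free sentences. As both expand models of $T$, this means that $V$ and $V'$ contain the same $\emptyset$-definable elements.

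For (3), the theory $\Th_M(R,V)$ is model complete by (1). Since $M\not\subseteq V$, alternative (a) of Theorem \ref{which} holds.
\end{proof}

\begin{corollary}
Suppose $\bk_R$ is o-minimal of finite depth.
\begin{enumerate}
\item If $\dcl(\emptyset)\subseteq V$, then $V$ is $T$-convex.
\item For any $a\in R\setminus V$, the theory $\Th_{\{a\}}(R,V)$ is universally axiomatizable and has definable Skolem functions.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{main}(1) and Theorem \ref{which} with $A=\emptyset$. For (2), every model of $\Th_{\{a\}}(R,V)$ has o-minimal residue field and a model complete theory. A substructure contains $a$, so it is elementary by Theorem \ref{which}. Hence the theory is universally axiomatizable, and a universal theory with quantifier elimination has definable Skolem functions.
\end{proof}

We close with the convex hull of $\mathbb Q$. Its residue field was asserted in \cite{mc} to be always o-minimal, but \cite{qe} reports that the argument needs property $\ast$ or power boundedness. For $\omega$-saturated $R$, the residue field is o-minimal by \cite[Lemma 3.4]{thesis} and Theorem \ref{sigma}.

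\begin{corollary}
Let $R$ be a non-archimedean o-minimal field and $R'\succeq R$ an $\omega$-saturated extension. Let $V$ and $V'$ be the convex hulls of $\mathbb Q$ in $R$ and $R'$. If the residue field of $(R',V')$ has finite depth, for instance if it is exponentially bounded, then $(R,V)\preceq(R',V')$. Consequently $\bk_R$ is o-minimal, and $\Th(R,V)$ eliminates quantifiers with no added constants.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $(R',V')$ with $M=R$, and then use Theorem \ref{sigma}.
\end{proof}

\end{document}
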